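\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\area}{area}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{The least cover time of planar graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly a random walk can cover a simple planar graph with $n$ vertices and maximum degree $d$. Jonasson and Schramm showed that at least $c_d\,n(\log n)^2$ steps are needed on average, and conjectured that $c_d$ may be taken of order $1/\log d$. We find the true dependence on the degree, including the constant: the least expected cover time is $(1+o(1))\,n(\log n)^2/d$ whenever $d\to\infty$ and $d=o(\log n)$. It is attained by graphs in which stars are placed in the discs of an almost space-filling packing. We also obtain explicit lower bounds for the cover time and for the maximum of the Gaussian free field on planar networks with arbitrary conductances.
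\end{abstract}

\section{Introduction}

The cover time of a finite graph is the time that a random walk takes to visit every vertex. Feige \cite{Feige} proved that on a connected graph with $n$ vertices its expectation is at least $(1-o(1))n\log n$, which is the value for the complete graph. Planar graphs of bounded degree are slower to cover. Extending a result of Zuckerman \cite{Zuckerman} for trees, Jonasson and Schramm \cite{JS} used circle packings to show that a planar graph of maximum degree $d$ requires at least
\begin{equation}\label{eq:JS}
  c_d\, n(\log n)^2
\end{equation}
steps on average, where $c_d>0$. The square grid shows that the order in $n$ is correct.

The constant cannot be independent of $d$, since a star is covered in about $2n\log n$ steps. Jonasson and Schramm conjectured that one may take $c_d=c/\log(d+2)$, as is the case for trees. Dembo, Peres, Rosen and Zeitouni \cite[Section 9]{DPRZ} proposed exact values for $d=3,4,6$, coming from the three regular lattices. The best general estimate that we know of is in the recent preprint \cite{Spectral}, where \eqref{eq:JS} is deduced from eigenvalue bounds with $c_d=c/d$ for an unspecified $c>0$.

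We determine the best constant asymptotically. Theorem \ref{thm:main} shows that it is $(1+o(1))/d$, and that this remains true when $d$ grows with $n$ at any rate $o(\log n)$. In particular the conjecture of Jonasson and Schramm is false. Thickening the edges of a lattice is enough to cast doubt on the logarithm, but does not give the right constant, see Section \ref{sec:lattices}. Our extremal graphs instead use discs of many different sizes.

The proofs rest on the relation between cover times and the Gaussian free field, which was discovered by Ding, Lee and Peres \cite{DLP} and made asymptotically exact by Ding \cite{Ding} and Zhai \cite{Zhai}. The graphs that we construct are discrete relatives of the disc assemblages of Hashin and Shtrikman \cite{HS} in the theory of composites. Assemblages of wheels with spokes appear in that theory in work of Cherkaev \cite{Cherkaev}.

\subsection{Notation and definitions}

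A \emph{network} is a finite connected graph $G=(V,E)$ without loops, together with conductances $c_e>0$ for $e\in E$. A graph is regarded as a network with unit conductances, and is \emph{simple} if it has no parallel edges. We write
\[
  c_v=\sum_{e\ni v}c_e,\qquad c(E)=\sum_{e\in E}c_e,\qquad \nu(v)=\frac{c_v}{2c(E)}.
\]
The random walk leaves $v$ along $e$ with probability $c_e/c_v$, and $\nu$ is its stationary distribution. Let $T_v$ be the hitting time of $v$, and for $U\subset V$ let $\tau_U=\max_{v\in U}T_v$, so that $\tau_V$ is the cover time. We write $\E_x$ for expectation when the walk starts at $x$. The expectations of these times do not change if the walk is run in continuous time with exponential holding times of mean one.

The Dirichlet energy of $f:V\to\mathbb{R}$ is $\mathcal{E}(f)=\sum_{e=uv}c_e(f(u)-f(v))^2$, and the \emph{effective resistance} is
\[
  R(u,v)=\sup_{\mathcal{E}(f)>0}\frac{(f(u)-f(v))^2}{\mathcal{E}(f)}
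  =\min_\theta\sum_{e\in E}\frac{\theta(e)^2}{c_e},
\]
where $\theta$ ranges over unit flows from $u$ to $v$. It is a metric on $V$, and $\diam U$ will denote diameter in this metric. We use the commute time identity
\begin{equation}\label{eq:commute}
  \E_uT_v+\E_vT_u=2c(E)R(u,v),
\end{equation}
and the random target lemma, which says that $\sum_v\nu(v)\E_xT_v$ does not depend on $x$. See \cite{AF} for these facts.

The \emph{Gaussian free field} pinned at $o\in V$ is the centred Gaussian vector $(\eta_v)_{v\in V}$ with $\eta_o=0$ and $\E(\eta_u-\eta_v)^2=R(u,v)$. The quantity
\[
  M(U)=\E\max_{v\in U}\eta_v
\]
does not depend on $o$. Two standard Gaussian inequalities will be needed, see \cite[Chapter 3]{LT}. The Sudakov--Fernique inequality states that centred Gaussian vectors with $\Var(Y_u-Y_v)\le\Var(X_u-X_v)$ for all $u,v$ satisfy $\E\max Y_v\le\E\max X_v$. Sudakov's inequality states that $M(U)\ge c\sqrt{r\log|U|}$, with $c>0$ absolute, if distinct points of $U$ are at resistance at least $r$.

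Finally, we say that a network has \emph{load at most $A$} if there are numbers $a(v,e)>0$, one for each edge $e$ and endpoint $v$ of $e$, such that
\begin{equation}\label{eq:load}
  \frac1{a(u,e)}+\frac1{a(v,e)}\le\frac1{c_e}\quad(e=uv\in E),
  \qquad
  \sum_{e\ni v}a(v,e)\le A\quad(v\in V).
\end{equation}
Thus each edge is cut into two resistors in series, not necessarily equal, and each vertex is charged for the conductances of the pieces next to it. All logarithms are natural.

\subsection{Statement of results}

Let $\mathcal{T}(n,d)$ be the minimum of $\E_x\tau_V$ over all connected simple planar graphs with $n$ vertices and maximum degree at most $d$, and over all starting vertices $x$. Our aim is to find the asymptotic behaviour of $\mathcal{T}(n,d)$. The basic estimate is the following.

\begin{theo}[Jonasson, Schramm \cite{JS}]
For each $d\ge3$ there is $c_d>0$ such that $\mathcal{T}(n,d)\ge c_d\,n(\log n)^2$ for all $n$.
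\end{theo}

We shall pass between the walk and the free field by means of two results of Zhai. Part (a) below is a variant of a theorem of Lupu \cite{Lupu}. Part (b) follows by integrating the tail estimate in \cite[Theorem 1.1]{Zhai}; the sharp upper bound goes back to \cite{DLP}.

\begin{theo}[Zhai {\cite[Theorems 3.1 and 1.1]{Zhai}}]\label{thm:zhai}
(a) Run the continuous-time walk on a network from $o$. Let $\mathcal{L}_s(v)$ be the time spent at $v$ up to time $s$, divided by $c_v$, and let $\tau^+(t)=\inf\{s:\mathcal{L}_s(o)\ge t\}$. Then for $t>0$ the vector $\big(\sqrt{2\mathcal{L}_{\tau^+(t)}(v)}\big)_{v\in V}$ is stochastically dominated by $\big(\max\{\eta_v+\sqrt{2t},0\}\big)_{v\in V}$, where $\eta$ is pinned at $o$.

(b) There is an absolute constant $C$ such that, for every connected graph and every vertex $x$,
\[
  \E_x\tau_V\le|E|\Big(M(V)^2+C\,M(V)\sqrt{\diam V}+C\diam V\Big).
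\]
\end{theo}

\subsubsection{General lower bounds}

Our first result applies to all planar networks. No assumption is made on the degrees or on the ratios of conductances.

\begin{theo}{\rm (General lower bound)}\label{thm:lower}
For each $\eps>0$ there is $N_0$ such that the following hold for every planar network of load at most $A$.

(a) If $U\subset V$ and $|U|\ge N_0$, then
\[
  M(U)\ge(1-\eps)\frac{\log|U|}{\sqrt A}.
\]

(b) If $N:=1/\max_v\nu(v)\ge N_0$, then for every $x\in V$,
\[
  \E_x\tau_V\ge(1-\eps)\,\frac{c(E)}{A}\,(\log N)^2.
\]
\end{theo}

Cutting every edge in half shows that a graph of maximum degree $d$ has load at most $2d$. For simple planar graphs an unequal division does better by a factor of almost two. This factor is needed for the sharp constant.

\begin{lem}\label{lem:load}
A simple planar graph of maximum degree at most $d$, where $d\ge3$, has load at most $d+2\sqrt{3d}$.
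\end{lem}

Such a graph has $1/\max_v\nu(v)\ge n/d$ if $n\ge2$, so we obtain the following explicit form of \eqref{eq:JS}.

\begin{cor}\label{cor:lower}
For each $\eps>0$ there is $N_0$ such that, if $d\ge3$ and $n\ge N_0d$, every connected simple planar graph with $n$ vertices and maximum degree at most $d$ satisfies
\[
  \min_x\E_x\tau_V\ge(1-\eps)\,\frac{|E|\,\big(\log(n/d)\big)^2}{d+2\sqrt{3d}}.
\]
\end{cor}

Theorem \ref{thm:lower} is proved in Section \ref{sec:lower} and Lemma \ref{lem:load} in Section \ref{sec:final}.

\subsubsection{Graphs that are covered quickly}

To see what an extremal graph should look like, place a vertex at the centre of a disc of radius $r$ and join it to $d$ equally spaced points of the boundary. A linear potential of unit gradient has energy $dr^2/2$ on these edges. This is also its energy in the same disc filled with a material of conductivity $d/2\pi$. Since the conductivity does not depend on $r$, we may fill almost all of the plane with such discs, see Figure \ref{fig:cell}. Pendant vertices then bring the number of edges per vertex down to almost one. This leads to the following theorem, proved in Section \ref{sec:upper}.

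\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4.6]
  \fill[gray!30] (0,0) rectangle (1,1);
  \draw (0,0) rectangle (1,1);
  \foreach \x/\y/\r in {0.5/0.5/0.47,0.1/0.1/0.08,0.9/0.1/0.08,0.1/0.9/0.08,0.9/0.9/0.08}{
    \fill[white] (\x,\y) circle (\r);
    \draw (\x,\y) circle (\r);
    \foreach \k in {1,...,16}{\draw (\x,\y) -- ++({22.5*\k}:\r);}
  }
\end{tikzpicture}
\caption{A sketch of one cell of the extremal graph. Each disc holds a star with $d$ edges. The shaded region holds a fine grid, and further discs are added until its area is small.}
\label{fig:cell}
\end{figure}

\begin{theo}{\rm (Extremal graphs)}\label{thm:upper}
For each $\eps>0$ there is $K$ such that, whenever $d\ge K$ and $\log n\ge Kd$, there is a connected simple planar graph with exactly $n$ vertices, maximum degree at most $d$ and at most $(1+\eps)n$ edges, for which
\[
  M(V)\le(1+\eps)\frac{\log n}{\sqrt d}
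  \qquad\text{and}\qquad
  \max_x\E_x\tau_V\le(1+\eps)\frac{n(\log n)^2}{d}.
\]
\end{theo}

Together with Lemma \ref{lem:load}, this shows that the constant in each part of Theorem \ref{thm:lower} is best possible.

\subsubsection{The least cover time}

Our main result combines the two bounds.

\begin{theo}\label{thm:main}
For each $\eps>0$ there is $K$ such that, if $d\ge K$ and $\log n\ge Kd$, then
\begin{equation}\label{eq:main}
  (1-\eps)\frac{n(\log n)^2}{d}\le\mathcal{T}(n,d)\le(1+\eps)\frac{n(\log n)^2}{d}.
\end{equation}
The same holds if each graph is given its worst starting vertex instead of its best. In the same range, the least value of $M(V)$ among these graphs lies between $(1-\eps)d^{-1/2}\log n$ and $(1+\eps)d^{-1/2}\log n$.
\end{theo}

In particular the best asymptotic constant in \eqref{eq:JS},
\[
  C_d=\liminf_{n\to\infty}\frac{\mathcal{T}(n,d)}{n(\log n)^2},
\]
satisfies $dC_d\to1$ as $d\to\infty$. Also $C_d\ge1/(d+2\sqrt{3d})$ for every $d\ge3$, by Corollary \ref{cor:lower}. We do not determine $C_d$ for any fixed $d$. The restriction on the size of $d$ is natural, since by Feige's bound the upper estimate in \eqref{eq:main} fails, for small $\eps$ and large $n$, once $d\ge2\log n$.

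\subsection{Specific networks}

We give one application to weighted walks, and then compare the extremal graphs with lattices.

\subsubsection{Uniform stationary distribution}

Taking $a(v,e)=2c_e$ shows that any network has load at most $2\max_vc_v$. If all the $c_v$ are equal, then $N=n$ and $c(E)/A=n/4$ in Theorem \ref{thm:lower}. Hence, however the edges of a planar graph are weighted, a reversible walk with uniform stationary distribution needs on average at least
\[
  \big(\tfrac14-o(1)\big)\,n(\log n)^2
\]
steps to cover it, whatever the degrees.

\subsubsection{Thickened lattices}\label{sec:lattices}

The following calculation is for comparison only and is not used in the proofs. The obvious way to exploit a large degree is to replace each edge of a lattice by parallel paths of length two. The square lattice allows $d/4$ paths per edge and then has conductivity $d/8$. The triangular lattice allows $d/6$ paths and has conductivity $\sqrt3\,d/12$. In the argument of Section \ref{sec:upper}, conductivity $\sigma$ corresponds to cover time $n(\log n)^2/(2\pi\sigma)$. These lattices therefore correspond to the constants $4/\pi=1.27\ldots$ and $2\sqrt3/\pi=1.10\ldots$ in place of the constant $1$ in Theorem \ref{thm:main}.

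\section{Proofs}

\subsection{General lower bounds}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. Dividing all conductances by $A$ leaves the walk unchanged, divides $c(E)$ by $A$ and multiplies $R$ by $A$. We therefore assume throughout the section that $A=1$.

We first bound resistances below in terms of a family of disjoint discs. We then arrange the discs in a tree and estimate the maximum of the field along this tree. The last step returns to the walk.

\subsubsection{Lower bound for resistances}

In place of the circle packing of \cite{JS} we use a Riemann surface glued from one piece for each vertex. Surfaces built from graphs in this way are used, for example, by Gill and Rohde \cite{GR} and, together with Steklov eigenvalues, by Colbois and Girouard \cite{CG}. Here the gluing is adapted to the numbers $a(v,e)$.

\begin{prop}\label{prop:res}
Let $G$ be a planar network of load at most $1$. There are pairwise disjoint open discs $B(z_v,2s_v)\subset\C$, $v\in V$, such that for $u\ne v$,
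\begin{equation}\label{eq:res}
  \sqrt{R(u,v)}\ge\sqrt{\Lambda(u,v)}-4,
\end{equation}
where
\[
  \Lambda(u,v)=\log\frac{|z_u-z_v|}{2s_u}+\log\frac{|z_u-z_v|}{2s_v}.
\]
Both terms in $\Lambda(u,v)$ are positive.
\end{prop}

\begin{proof}
Fix a drawing of $G$ in the plane. For each $v$ take a copy of the open unit disc $\D$. On its boundary choose disjoint open arcs $J(v,e)$, $e\ni v$, of lengths $2\pi a(v,e)$, in the cyclic order in which the edges leave $v$. There is room for these by \eqref{eq:load}. For each edge $e=uv$, identify $J(u,e)$ with $J(v,e)$ by the map that reverses orientation and multiplies arc length by a constant. Let $S$ be the union of the discs and the identified arcs.

In the coordinate $w$ given by $\zeta=\ee^{iw}$, a disc lies locally in the upper half-plane, and each identification has the form $w\mapsto\alpha-\lambda w$ with $\alpha$ real and $\lambda>0$. This map is holomorphic and exchanges the two half-planes, so it provides charts across the arcs. Thus $S$ is a Riemann surface. It is homeomorphic to a thin open neighbourhood of the drawing. By Koebe's theorem that a planar Riemann surface embeds conformally in the sphere \cite[Chapter III]{AS}, and since $S$ is not compact, we may regard $S$ as a domain in $\C$. We obtain univalent maps $\varphi_v:\D\to\C$ with disjoint images, which extend continuously to the arcs and respect the identifications.

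Let $F:\C\to\mathbb{R}$ be Lipschitz with compact support, and put $g_v=F\circ\varphi_v$. Then $g_v$ is bounded, and conformal invariance gives
\[
  \sum_v\int_\D|\nabla g_v|^2\le\int_\C|\nabla F|^2 .
\]
So $g_v\in H^1(\D)$. Let $f(v)$ be the mean of its trace on $\partial\D$. The harmonic function with the same trace has energy $2\pi\sum_k|k||\widehat g_v(k)|^2$ and minimises energy, whence
\begin{equation}\label{eq:steklov}
  \int_{\partial\D}(g_v-f(v))^2\le\int_\D|\nabla g_v|^2 .
\end{equation}
For $e=uv$, the mean of $g_u$ on $J(u,e)$ equals the mean of $g_v$ on $J(v,e)$, because the gluing is linear in arc length. Call this number $m_e$. By \eqref{eq:steklov} and Jensen's inequality,
\[
  2\pi\sum_{e\ni v}a(v,e)(m_e-f(v))^2\le\int_\D|\nabla g_v|^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:load},
\[
  c_e(f(u)-f(v))^2\le a(u,e)(m_e-f(u))^2+a(v,e)(m_e-f(v))^2 .
\]
Summing over the edges gives
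\begin{equation}\label{eq:compare}
  \mathcal{E}(f)\le\frac1{2\pi}\int_\C|\nabla F|^2 .
\end{equation}

Now let $z_v=\varphi_v(0)$ and $s_v=|\varphi_v'(0)|/8$. By Koebe's one-quarter theorem $B(z_v,2s_v)\subset\varphi_v(\D)$, so these discs are disjoint. By the growth theorem $|\varphi_v(\zeta)-z_v|\le|\varphi_v'(0)||\zeta|/(1-|\zeta|)^2$, so $\varphi_v$ maps $\{|\zeta|\le1/10\}$ into $B(z_v,s_v)$. See \cite{Pommerenke} for both theorems.

Fix $u\ne v$, and write $\rho=|z_u-z_v|\ge2s_u+2s_v$ and $\Lambda=\Lambda(u,v)$. Take $F=F_v-F_u$, where
\[
  F_x(z)=\log^+\frac{\rho}{2\max\{|z-z_x|,s_x\}}\qquad(x=u,v).
\]
The supports of $F_u$ and $F_v$ have disjoint interiors, so $\int|\nabla F|^2=2\pi\Lambda$ and $F(z_v)-F(z_u)=\Lambda$. For $x=u,v$ the function $g_x$ equals $F(z_x)$ on $\{|\zeta|\le1/10\}$. Integrating along radii and using Cauchy--Schwarz,
\[
  |f(x)-F(z_x)|\le\Big(\frac{\log10}{2\pi}\int_\D|\nabla g_x|^2\Big)^{1/2}\le2\sqrt\Lambda .
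\]
Hence $f(v)-f(u)\ge\Lambda-4\sqrt\Lambda$, while $\mathcal{E}(f)\le\Lambda$ by \eqref{eq:compare}. This proves \eqref{eq:res} when $\Lambda>16$, and otherwise \eqref{eq:res} is trivial.
\end{proof}

\subsubsection{Maxima on inhomogeneous trees}

We have no control over the positions of the discs in Proposition \ref{prop:res}, so the tree that describes them may be very uneven. We treat its two kinds of vertex separately. Along a stem, where almost all leaves lie below one child, we accept the mean increment. Where the tree branches, we select an unusually large increment. Falconer and Troscheit \cite{FT} use this division into stems and branching parts to compute box-counting dimensions under multiplicative cascades. Bounds for tree-indexed walks in terms of the growth of the tree go back to Benjamini and Peres \cite{BP}.

\begin{lem}\label{lem:tree}
For each $0<\eps<1$ there is $K$ with the following property. Let $h\ge2$ and $L\ge1$ satisfy $\sqrt L\ge K\log(2Lh)$. Consider a rooted tree with $N$ leaves, all at depth $h$, in which each vertex has at most $\ee^{2L}$ children. Attach independent centred Gaussian variables of variance $L$ to the edges, and let $Y_v$ be their sum along the path from the root to the leaf $v$. Then
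\[
  \E\max_vY_v\ge(1-\eps)(\log N-2).
\]
\end{lem}

\begin{proof}
Let $\mu_q$ be the expected maximum of $q$ independent standard Gaussian variables. We first check that, if $K$ is large,
\begin{equation}\label{eq:gain}
  \sqrt L\,\mu_q\ge(1-\eps)\log(2Lhq)\qquad(2\le q\le\ee^{2L}).
\end{equation}
Choose $q_0\ge2$ such that $\mu_q\ge(1-\eps/2)\sqrt{2\log q}$ for $q\ge q_0$. For such $q$, since $2L\ge\log q$,
\[
  \sqrt L\,\mu_q\ge(1-\eps)\log q+\tfrac\eps2\sqrt L .
\]
For $2\le q<q_0$ we have $\sqrt L\,\mu_q\ge\sqrt L\,\mu_2=\sqrt{L/\pi}$. In both cases \eqref{eq:gain} follows from $\sqrt L\ge K\log(2Lh)$.

For a vertex $w$ of the tree, let $|w|$ be the number of leaves below it, and let $Z(w)$ be the largest sum along a path from $w$ down to a leaf. We show by induction on the distance $j$ from $w$ to the leaves that
\begin{equation}\label{eq:induct}
  \E Z(w)\ge(1-\eps)\big(\log|w|-2j/h\big).
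\end{equation}
This is clear for $j=0$. For $j\ge1$, list the children of $w$ so that $|w_1|\ge|w_2|\ge\cdots$.

Suppose first that $|w_1|\ge(1-1/h)|w|$. The variable on the edge $ww_1$ has mean zero, so $\E Z(w)\ge\E Z(w_1)$. Since $\log(1-1/h)\ge-2/h$, we get \eqref{eq:induct}.

Otherwise $\sum_{i\ge2}|w_i|>|w|/h$. As $\sum_{2\le i\le\ee^{2L}}1/i\le2L$, there is $q\ge2$ with $|w_q|\ge|w|/(2Lhq)$. Among $w_1,\dots,w_q$ choose the child whose edge to $w$ carries the largest variable. This choice is independent of the $Z(w_i)$, so
\begin{align*}
  \E Z(w)&\ge\sqrt L\,\mu_q+\min_{i\le q}\E Z(w_i)\\
  &\ge\sqrt L\,\mu_q+(1-\eps)\big(\log|w|-\log(2Lhq)-2(j-1)/h\big).
\end{align*}
Now \eqref{eq:gain} gives \eqref{eq:induct}. The lemma is the case $j=h$.
\end{proof}

\subsubsection{Lower bound for the free field}

We next compare the free field with a sum along a tree of squares.

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
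Let $0<\eps<1/2$ and $\ell=\log|U|$. All estimates below are for $\ell$ large in terms of $\eps$ alone. If $R(u,v)\ge2\pi\ell^2$ for some $u,v\in U$, then
\[
  M(U)\ge\E\max\{\eta_u,\eta_v\}=\sqrt{R(u,v)/2\pi}\ge\ell
\]
and we are done. So by \eqref{eq:res} we may assume that $\Lambda(u,v)\le7\ell^2$ for all distinct $u,v\in U$.

Both terms of $\Lambda(u,v)$ then lie in $[0,7\ell^2]$, so $|\log(s_u/s_v)|\le7\ell^2$. Hence there is $U_1\subset U$ with $|U_1|\ge|U|/(8\ell^2)$ on which the $s_v$ vary by a factor of at most $\ee$. After scaling the plane, which does not change $\Lambda$, we have $1\le s_v\le\ee$ on $U_1$. For distinct $u,v\in U_1$ this gives
\begin{equation}\label{eq:sep}
  4\le|z_u-z_v|\le\ee^{8\ell^2},\qquad\Lambda(u,v)\ge2\log|z_u-z_v|-4 .
\end{equation}

Put
\[
  b=\lceil\exp((\log\ell)^3)\rceil,\qquad L=\log b,\qquad h=\lceil\ell^2\rceil .
\]
Consider the nested square grids of mesh $b^j$, $0\le j\le h$, all translated by one vector chosen uniformly from $[0,b^h)^2$. Call $v$ \emph{padded} if, for each $j$, the distance from $z_v$ to the lines of the $j$th grid is at least $\ell^{-3}b^j$. This fails with probability at most $4(h+1)\ell^{-3}\le1/2$. We may therefore fix a translation for which the set $U_2$ of padded vertices of $U_1$ has $|U_2|\ge|U_1|/2$.

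By \eqref{eq:sep}, the points $z_v$ with $v\in U_2$ lie in distinct squares of side $1$. They lie in a single square of side $b^h$, because $\ell^{-3}b^h>\ee^{8\ell^2}$. The grid squares containing these points form a tree of depth $h$ whose leaves correspond to $U_2$, and each square has at most $b^2=\ee^{2L}$ children. Since $\sqrt L/\log(2Lh)\to\infty$ as $\ell\to\infty$, Lemma \ref{lem:tree} applies and gives
\begin{equation}\label{eq:Ymax}
  \E\max_{v\in U_2}Y_v\ge(1-\eps)\big(\ell-\log(16\ell^2)-2\big).
\end{equation}

Let $u,v\in U_2$ be distinct, and let $b^k$ be the side of the smallest grid square that contains both $z_u$ and $z_v$. These points lie in different squares of side $b^{k-1}$, so $|z_u-z_v|\ge\ell^{-3}b^{k-1}$. Using \eqref{eq:sep},
\[
  \Var(Y_u-Y_v)=2kL\le2\log|z_u-z_v|+2L+6\log\ell\le\Lambda(u,v)+3L .
\]
For $x\ge0$ we have $\max\{x-4,0\}^2\ge(1-\eps)x^2-16/\eps$. So \eqref{eq:res} gives $(1-\eps)\Lambda(u,v)\le R(u,v)+16/\eps$, and therefore
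\[
  (1-\eps)\Var(Y_u-Y_v)\le R(u,v)+4L .
\]
Let $\xi_v$ be independent centred Gaussian variables of variance $2L$, independent of $\eta$. The Sudakov--Fernique inequality and the bound $\E\max_{v\in U}\xi_v\le\sqrt{4L\ell}$ yield
\[
  \sqrt{1-\eps}\;\E\max_{v\in U_2}Y_v\le\E\max_{v\in U_2}(\eta_v+\xi_v)\le M(U)+2\sqrt{L\ell}.
\]
As $L=o(\ell)$, this and \eqref{eq:Ymax} give $M(U)\ge(1-2\eps)\ell$ for large $\ell$. Since $\eps$ is arbitrary, part (a) follows.
\end{proof}

\subsubsection{Lower bound for the cover time}

The approximation of the cover time by $c(E)M(V)^2$ can fail when $\diam V$ is large. We avoid this difficulty by working with a subset of small diameter.

\begin{lem}\label{lem:cover}
In any network, for all $x\in V$ and non-empty $U\subset V$,
\[
  \E_x\tau_V\ge c(E)\big(M(U)^2-2\diam U\big).
\]
\end{lem}

\begin{proof}
We may assume that $|U|\ge2$. By the strong Markov property at the first visit to $U$, it is enough to prove the same lower bound for $\E_o\tau_U$ with $o\in U$. Run the walk in continuous time from $o$. Let $\sigma$ be the first time after $\tau_U$ at which it is at $o$, and put $\mathcal{L}=\mathcal{L}_\sigma(o)$. Pin $\eta$ at $o$ and let $Z=\max_{v\in U}(-\eta_v)$, so that $Z\ge0$ and $\E Z=M(U)$.

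If $\mathcal{L}<t$, then every vertex of $U$ has positive local time at $\tau^+(t)$. Theorem \ref{thm:zhai}(a) therefore gives
\[
  \P(\mathcal{L}<t)\le\P\big(\eta_v+\sqrt{2t}>0\text{ for all }v\in U\big)=\P(Z^2<2t)
\]
for all $t>0$. Hence $2\E\mathcal{L}\ge\E Z^2\ge M(U)^2$.

The walk is at its starting point at the stopping time $\sigma$, so the expected time spent at $o$ before $\sigma$ is $\nu(o)\E_o\sigma$, see \cite[Chapter 2]{AF}. Thus $\E_o\sigma=2c(E)\E\mathcal{L}\ge c(E)M(U)^2$. Finally, $\E_o\sigma\le\E_o\tau_U+2c(E)\diam U$ by \eqref{eq:commute}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Write $\ell=\log N$ and let $0<\eps<1/8$. We may assume that $\E_x\tau_V<c(E)\ell^2$. By the random target lemma and \eqref{eq:commute},
\[
  \E_x\tau_V\ge\sum_v\nu(v)\E_xT_v=\sum_{u,v}\nu(u)\nu(v)\E_uT_v=c(E)\sum_{u,v}\nu(u)\nu(v)R(u,v).
\]
So some vertex $o$ has $\sum_v\nu(v)R(o,v)<\ell^2$. The set $U=\{v:R(o,v)\le2\ell^2\}$ then has $\nu(U)\ge1/2$, and hence $|U|\ge N/2$. Also $\diam U\le4\ell^2$, so Lemma \ref{lem:cover} and our assumption give $M(U)\le3\ell$.

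By Sudakov's inequality, a maximal $\eps\ell^2$-separated subset of $U$ has at most $k$ points, where $k$ depends only on $\eps$. Thus there is $U'\subset U$ with $|U'|\ge N/(2k)$ and $\diam U'\le2\eps\ell^2$. For large $N$, part (a) gives $M(U')\ge(1-2\eps)\ell$. Applying Lemma \ref{lem:cover} to $U'$,
\[
  \E_x\tau_V\ge c(E)\big((1-2\eps)^2-4\eps\big)\ell^2\ge(1-8\eps)c(E)\ell^2 .
\]
Since $\eps$ is arbitrary, this proves part (b).
\end{proof}

\subsection{Graphs built from disc packings}\label{sec:upper}

We now prove Theorem \ref{thm:upper}. Fix $0<\eps<1/2$. Throughout this section $C$ denotes a positive constant depending only on $\eps$, whose value may change from line to line, whereas the constants implied by $O(\eps)$ are absolute. We assume that $d\ge K$ and $\ell:=\log n\ge Kd$, where $K$ is large in terms of $\eps$. It is enough to prove the theorem with $1+O(\eps)$ in place of $1+\eps$.

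\subsubsection{The cell}

By Vitali's covering theorem there are finitely many disjoint closed discs $B_1,\dots,B_J$ in the open unit square, with rational centres and total area greater than $1-\eps$. Let $r_i$ be their radii. Fix an integer $\kappa$ that is a common denominator for the coordinates of the centres and satisfies $\kappa r_i\ge1/\eps$ for all $i$. These choices depend only on $\eps$.

Divide the unit square into \emph{pixels} of side $\delta=1/(\kappa d)$. Let $P_i$ be the union of the closed pixels whose centres lie in $B_i$, and call the remaining pixels \emph{free}. The centre of $B_i$ is a pixel corner, so $P_i$ is a finite union of rectangles centred there. Hence $\partial P_i$ is a simple closed polygon that meets each ray from the centre exactly once. It lies within $\delta$ of $\partial B_i$. The sets $P_i$ are at distance at least $1/C$ from each other and from the sides of the unit square.

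Inscribe a regular $d$-gon in $\partial B_i$. The ray through each of its vertices meets $\partial P_i$ in a point, and we mark a pixel corner on $\partial P_i$ nearest to that point. Each marked point is within $2\delta$ of the corresponding vertex. The sides of the $d$-gon have length at least $4r_i/d\ge8\delta$, so the marked points are distinct and occur in the correct cyclic order. They divide $\partial P_i$ into $d$ \emph{arcs}. Each arc has diameter at most $C\delta$, and so consists of at most $w$ pixel sides, where $w$ depends only on $\eps$. Put
\[
  k_1=\lfloor d/4\rfloor,\qquad k_2=\lfloor d/(4w)\rfloor .
\]

The unit square with this structure is called a \emph{cell}. On a surface tiled by cells we define a network. It has a vertex for each free pixel, a \emph{hub} for each $P_i$, and a \emph{collector} for each arc. There are three types of edge, and each edge $e$ comes with a straight segment $e^*$.
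\begin{itemize}
\item[(i)] For each side $e^*$ shared by two free pixels, an edge of conductance $k_1/2$ joins these pixels.
\item[(ii)] For each pixel side $e^*$ in an arc, an edge of conductance $k_2/2$ joins the collector of the arc to the free pixel bordering $e^*$.
\item[(iii)] For each arc of $\partial P_i$, an edge of conductance $1$ joins its collector to the hub of $P_i$. Here $e^*$ is the chord between the ends of the arc.
\end{itemize}
The segments of the edges at any vertex form a closed polygon, which we orient as follows. For a free pixel it is the boundary of the pixel, taken anticlockwise. For a hub it is the polygon of chords, taken anticlockwise. For a collector it is the arc, taken anticlockwise around $P_i$, followed by the chord back to the start. Each $e^*$ is then traversed in opposite directions by the polygons of the two ends of $e$.

The next lemma expresses the fact that a cell has conductivity almost $d/2\pi$. We regard $e^*$ as a vector when convenient.

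\begin{lem}\label{lem:cell}
For every $\xi\in\mathbb{R}^2$, summing over the edges whose segments lie in a given closed cell,
\begin{equation}\label{eq:cell}
  \sum_e\frac{\langle\xi,e^*\rangle^2}{c_e}\le(1+O(\eps))\frac{2\pi}{d}|\xi|^2 .
\end{equation}
In particular $\sum_e|e^*|^2/c_e\le C/d$.
\end{lem}

\begin{proof}
Let $|\xi|=1$. For the sides of a regular $d$-gon of circumradius $r_i$, the sum of the squared inner products with $\xi$ is $\frac d2(2r_i\sin(\pi/d))^2\le2\pi^2r_i^2/d$. Each chord differs from the corresponding side by a vector of length at most $4\delta$. By Minkowski's inequality and $\delta d\le\eps r_i$, the edges of type (iii) in $P_i$ contribute at most
\[
  \Big(\frac{\sqrt2\,\pi r_i}{\sqrt d}+4\delta\sqrt d\Big)^2\le(1+\eps)^2\,\frac{2\pi}{d}\area(B_i).
\]
The areas sum to at most $1$.

The free pixels have total area at most $\eps+C\delta\le2\eps$. Over the four sides of a pixel, the squared inner products with $\xi$ sum to $2\delta^2$. So the edges of type (i) contribute at most $8\eps/k_1=O(\eps)/d$. There are at most $Cd$ edges of type (ii), each contributing at most $2\delta^2/k_2\le Cd^{-3}$, so together they contribute at most $\eps/d$. This proves \eqref{eq:cell}. The last claim follows by applying it to two orthonormal vectors.
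\end{proof}

\subsubsection{The graph}

We assemble the cells into a sphere, so that there is no boundary to consider. Let
\[
  m=\lfloor n^{1/2}d^{-7/4}\rfloor,\qquad\T=\C/2m(\Z+i\Z).
\]
Put a translate of the cell in each unit lattice square of $\T$ with $0\le\operatorname{Im}z\le m$, and fill the other half of $\T$ with the images of these under $z\mapsto-z$. The quotient of $\T$ by $z\mapsto-z$ is an oriented sphere tiled by $2m^2$ cells. It has four cone points, which are the images of $m(\Z+i\Z)$. Let $H$ be the network defined above on this sphere. It is planar, since the hub and collectors of each $P_i$ can be drawn with their edges inside $P_i$.

Replace each edge of type (i) by $k_1$ parallel paths of length two, and each edge of type (ii) by $k_2$ such paths, all with unit conductances. This gives a connected simple planar graph $G_0$ with the same resistances between vertices of $H$. Hubs have degree $d$, free pixels have degree at most $4k_1\le d$, and collectors have degree at most $1+wk_2\le d$.

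The graph $G_0$ has at most $Cm^2d^3\le Cnd^{-1/2}\le\eps n$ vertices and edges. The pixels near the sides of a cell are free, so the new paths have at least $m^2d^3/C$ midpoints. Each midpoint can accept $d-2$ pendant vertices, which makes room for at least $nd^{1/2}/C\ge n$ in all. Attach pendant vertices to midpoints in any way, at most $d-2$ to each, until there are exactly $n$ vertices. The resulting graph $G=(V,E)$ is connected, simple and planar, has maximum degree $d$, and satisfies
\begin{equation}\label{eq:edges}
  |E|\le(1+\eps)n .
\end{equation}

Assign each vertex of $G$ to the cell in which it was created, choosing either cell for a midpoint on a common side and letting pendant vertices follow their neighbours. Each cell has at most $Cd^4$ vertices. We call the hub of $P_1$ the \emph{base} of its cell. Then
\begin{equation}\label{eq:local}
  R(v,x)\le C\qquad\text{if $x$ is the base of the cell of $v$.}
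\end{equation}
Indeed, $v$ is within bounded graph distance of a free pixel of its cell. From there we reach $P_1$ by following one row and one column of pixels, passing through the hub of any $P_i$ that we meet. This route uses at most $Cd$ edges of type (i), each of resistance at most $C/d$, and at most $C$ other edges of $H$.

\subsubsection{Upper bound for resistances}

We identify a base with the centre of its disc $B_1$. For $v\in V$ let $\rho_v$ be the distance from the base of its cell to the nearest cone point, or $1$ if that is larger. Thus $1\le\rho_v\le m$.

\begin{prop}\label{prop:upres}
There is $\eps'=O(\eps)$ such that $R(u,v)\le\Theta_u+\Theta_v$ for all $u,v\in V$, where
\[
  \Theta_v=(1+\eps')\,\frac{\ell-\log\rho_v}{d}.
\]
\end{prop}

\begin{proof}
Let $x,y$ be the bases of two different cells. We construct a unit flow from $x$ to $y$ in $H$. Lift $x$ and $y$ to $\T$, and write $|\cdot|$ for distance from $0$ in $\T$. Let $\Gamma$ be the Green function of $\T$, that is, the solution with mean zero of $\Delta\Gamma=-2\pi\delta_0+\pi/(2m^2)$. It is even, and by scaling from the case $m=1$,
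\begin{equation}\label{eq:green}
  \Big|\Gamma(z)-\log\frac m{|z|}\Big|\le C,\qquad
  |\nabla\Gamma(z)|\le\frac C{|z|},\qquad
  |\nabla^2\Gamma(z)|\le\frac C{|z|^2}.
\end{equation}
Define
\[
  g(z)=\Gamma(z-x)+\Gamma(z+x)-\Gamma(z-y)-\Gamma(z+y),\qquad
  W=\frac1{2\pi}(\partial_2g,-\partial_1g).
\]
The function $g$ is even, and is harmonic away from the four \emph{poles} $\pm x,\pm y$, which lie in four different cells of $\T$. So $W$ is curl-free away from the poles, with circulation $1$ around $\pm x$ and $-1$ around $\pm y$. Its line integrals are invariant under $z\mapsto-z$, and so are well defined on the sphere.

For an edge $e$ of $H$ directed out of a vertex $v$, let $\theta(e)$ be the integral of $W$ along $e^*$, oriented as in the polygon of $v$. Then $\theta$ is antisymmetric, and the flow out of $v$ is the circulation of $W$ around the polygon of $v$. All segments $e^*$ are at distance at least $1/C$ from the poles. The polygon of a hub winds once around the centre of its own disc and around no other centre. The other polygons have diameter at most $C/d$ and so wind around no pole. Hence $\theta$ is a unit flow from $x$ to $y$.

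We estimate its energy cell by cell. Let $D_Q$ be the distance from the cell $Q$ to the poles. There are at most $C$ cells with $D_Q\le2$. In these $|\theta(e)|\le C|e^*|$, so by Lemma \ref{lem:cell} they contribute at most $C/d$. If $D_Q>2$, then $|W|\le CD_Q^{-1}$ and $|\nabla W|\le CD_Q^{-2}$ on $Q$, by \eqref{eq:green}. With $\xi$ the value of $W$ at the centre of $Q$, it follows that
\[
  \theta(e)^2\le\langle\xi,e^*\rangle^2+C|e^*|^2D_Q^{-3}
  \qquad\text{and}\qquad
  |\xi|^2\le\int_Q|W|^2+CD_Q^{-3}.
\]
The sum of $D_Q^{-3}$ over these cells is at most $C$. Let $\T'$ be $\T$ with the discs of radius $r_1/2$ about the poles removed. Lemma \ref{lem:cell}, and the fact that $\T$ covers the sphere twice, now give
\begin{equation}\label{eq:energy}
  R(x,y)\le(1+O(\eps))\,\frac{2\pi}{d}\cdot\frac12\cdot\frac1{4\pi^2}\int_{\T'}|\nabla g|^2+\frac Cd .
\end{equation}

Label the poles $x_1,\dots,x_4$, with signs $q_j=1$ for $\pm x$ and $q_j=-1$ for $\pm y$. On the boundary circle of $\T'$ about $x_j$, the estimates \eqref{eq:green} show that $|\nabla g|\le C$ and that $g$ is within $C$ of the constant
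\[
  q_j\log m+\sum_{k\ne j}q_k\log\frac m{|x_j-x_k|}.
\]
The flux of $\nabla g$ out of $\T'$ through this circle is $2\pi q_j$. By Green's identity,
\[
  \int_{\T'}|\nabla g|^2\le2\pi\Big(4\log m+\sum_{j\ne k}q_jq_k\log\frac m{|x_j-x_k|}\Big)+C ,
\]
where the sum is over ordered pairs. The terms with $q_jq_k=-1$ are at most $C$, because $|x_j-x_k|\le\sqrt2\,m$. The other four terms involve $|2x|$ or $|2y|$. Now $|2x|$ is twice the distance from $x$ to the nearest cone point, so $|2x|\ge\rho_x/C$, and similarly for $y$. Therefore
\[
  \int_{\T'}|\nabla g|^2\le4\pi\big(4\log m-\log\rho_x-\log\rho_y\big)+C .
\]
We substitute this in \eqref{eq:energy}, and use $2\log m\le\ell$, the bound \eqref{eq:local} and the triangle inequality. For all $u,v\in V$ we obtain
\[
  R(u,v)\le(1+O(\eps))\,\frac{(\ell-\log\rho_u)+(\ell-\log\rho_v)}{d}+C .
\]
Since $\ell-\log\rho_v\ge\ell/2$ and $C\le\eps K\le\eps\ell/d$, the last term can be absorbed in the first.
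\end{proof}

\subsubsection{Upper bound for the cover time}

Resistances are up to twice as large near the cone points. It remains to check that there are too few vertices there to affect the maximum of the field.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $Y_v$, $v\in V$, be independent centred Gaussian variables with variances $\Theta_v$. By Proposition \ref{prop:upres} and the Sudakov--Fernique inequality, $M(V)\le\E\max_vY_v$. Put
\[
  t=\ell\sqrt{(1+\eps)(1+\eps')/d}.
\]
For each integer $0\le j\le\ell/2$, at most $Cd^4\ee^{2j}$ vertices have $j\le\log\rho_v<j+1$, and every vertex falls in one of these classes. Since $\ell^2\ge4j(\ell-j)$, we have $\ell^2/(2(\ell-j))\ge\max\{2j,\ell/2\}$. So a vertex in the $j$th class satisfies
\[
  \frac{t^2}{2\Theta_v}\ge(1+\eps)\frac{\ell^2}{2(\ell-j)}\ge2j+\frac{\eps\ell}{2}.
\]
Using $\E(Y_v-t)^+\le\sqrt{\Theta_v}\exp(-t^2/2\Theta_v)$ and $d\le\ell$, we get
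\[
  M(V)\le t+\sum_v\E(Y_v-t)^+\le t+Cd^4\ell^{3/2}\ee^{-\eps\ell/2}\le(1+O(\eps))\frac{\ell}{\sqrt d}.
\]
Proposition \ref{prop:upres} also gives $\diam V\le C\ell/d$. By Theorem \ref{thm:zhai}(b) and \eqref{eq:edges}, for every $x\in V$,
\[
  \E_x\tau_V\le(1+\eps)\,n\Big((1+O(\eps))\frac{\ell^2}{d}+\frac{C\ell^{3/2}}{d}\Big)\le(1+O(\eps))\frac{n\ell^2}{d},
\]
as required.
\end{proof}

\subsection{The load of simple planar graphs}\label{sec:final}

We finish with the proofs of Lemma \ref{lem:load} and of the main theorem. The first uses an orientation in the same way as the bound of Hayes \cite{Hayes} for the spectral radius of a planar graph.

\begin{proof}[Proof of Lemma \ref{lem:load}]
By Euler's formula, any set of $k$ edges of a simple planar graph meets at least $k/3$ vertices. By Hall's theorem we can assign each edge to one of its ends so that no vertex receives more than three edges. Let $t=\sqrt{3/d}$. If $e=uv$ is assigned to $u$, put $a(u,e)=1+1/t$ and $a(v,e)=1+t$. The reciprocals of these numbers sum to $1$, and at each vertex $v$,
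\[
  \sum_{e\ni v}a(v,e)\le d+\frac3t+dt=d+2\sqrt{3d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds are given by Theorem \ref{thm:upper}, and hold for every starting vertex. For the lower bounds, note that $|E|\ge n-1$, that $d+2\sqrt{3d}\le(1+4K^{-1/2})d$, and that $\log(n/d)\ge(1-1/K)\log n$. So, for $K$ large, Corollary \ref{cor:lower} with $\eps/2$ in place of $\eps$ gives the lower bound in \eqref{eq:main}, again for every starting vertex. In the same way, Theorem \ref{thm:lower}(a) and Lemma \ref{lem:load} give the lower bound for $M(V)$.
\end{proof}

\end{document}
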